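\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ex}{\operatorname{ex}}

\title{\bf A short proof of a subquadratic bound for generalized Tur\'an numbers of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex(n,H,\mathcal F)$ be the largest number of copies of $H$ in an
$n$-vertex graph with no subgraph in $\mathcal F$, and let $\mathscr C_r$ be the
family of cycles of length at most $r$. Liu and Wu recently settled a conjecture
of Gerbner, Gy\H{o}ri, Methuku, and Vizer by showing that
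$\ex(n,C_{2k+1},\mathscr C_{2k}\cup\{C_{2l+1}\})
=O_{k,l}\bigl(n^{2-1/(k(k+1)(l-k))}\bigr)$ whenever $l>k\ge2$. We give a short,
self-contained proof of the stronger bound
\[
\ex(n,C_{2k+1},\mathscr C_{2k}\cup\{C_{2l+1}\})\le 15\,l^2\,n^{2-\frac1{k+1}},
\]
valid for all $l>k\ge1$. It consists of one greedy construction of a cycle and
one double count.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. Given a family $\mathcal F$ of graphs, we
say that $G$ is $\mathcal F$-free if no subgraph of $G$ is isomorphic to a member
of $\mathcal F$. Write $N(H,G)$ for the number of subgraphs of $G$ isomorphic to
$H$. The generalized Tur\'an number $\ex(n,H,\mathcal F)$ is the largest value of
$N(H,G)$ over all $\mathcal F$-free graphs $G$ on $n$ vertices. Its general study
goes back to Alon and Shikhelman~\cite{AlonShikhelman}.

Much of the work on this function concerns cycles. Let $C_r$ be the cycle with
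$r$ edges. Bollob\'as and Gy\H{o}ri~\cite{BollobasGyori} showed that
$\ex(n,C_3,C_5)$ has order $n^{3/2}$, and the bound
$\ex(n,C_3,C_{2l+1})=O_l(n^{1+1/l})$ follows from theorems of Gy\H{o}ri and
Li~\cite{GyoriLi} and of Bondy and Simonovits~\cite{BondySimonovits}. For longer
counted cycles, the order of $\ex(n,C_r,C_s)$ was found by Gishboliner and
Shapira~\cite{GishbolinerShapira}.

Put $\mathscr C_r:=\{C_i:3\le i\le r\}$, so that $\mathscr C_2$ is empty. Gerbner,
Gy\H{o}ri, Methuku, and Vizer~\cite{GGMV} studied the number of shortest cycles in
a graph of girth $2k+1$. They showed that it can have order $n^{2+1/k}$ when
$k\in\{2,3,5\}$, but that it drops once a single longer cycle is excluded. For
$l>k\ge2$, their upper bounds are
\begin{align}
\ex(n,C_{2k+1},\mathscr C_{2k}\cup\{C_{2l}\})
 &=O_{k,l}\bigl(n^{2-\frac1{k+1}}\bigr),\label{eq:even}\\
\ex(n,C_{2k+1},\mathscr C_{2k}\cup\{C_{2l+1}\})
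 &=O_{k,l}(n^2).\label{eq:odd}
\end{align}
They expected a power saving in the odd case as well.

\begin{conjecture}[Gerbner, Gy\H{o}ri, Methuku, and Vizer~\cite{GGMV}]
\label{conj:GGMV}
If $l>k\ge1$, then
$\ex(n,C_{2k+1},\mathscr C_{2k}\cup\{C_{2l+1}\})=O_{k,l}(n^{2-\varepsilon})$ for
some $\varepsilon>0$ depending only on $k$ and $l$.
\end{conjecture}

Liu and Wu~\cite{LiuWu} proved the conjecture, with
$\varepsilon=1/(k(k+1)(l-k))$ for $k\ge2$. They prune the family of
$(2k+1)$-cycles until every remaining vertex and edge lies in many of them, derive
bounds on the minimum and maximum degrees, and then count cycles with an attached
path of length $l-k$. Their argument also uses the Erd\H{o}s--Gallai
theorem~\cite{ErdosGallai} and the Moore bound of Alon, Hoory, and
Linial~\cite{AHL}. We prove the following without any of these steps or theorems.

\begin{theorem}\label{thm:main}
If $l>k\ge1$ are integers, then for every $n\ge1$,
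\[
\ex(n,C_{2k+1},\mathscr C_{2k}\cup\{C_{2l+1}\})\le 15\,l^2\,n^{2-\frac1{k+1}}.
\]
\end{theorem}

Since $k+1\le k(k+1)(l-k)$, Theorem~\ref{thm:main} implies the theorem of Liu and
Wu, and it has a smaller exponent for every $l>k\ge2$.

Some of the ingredients are known. Counting the cycles through $v$ by their edges
at distance $k$ from $v$ is the approach of both \cite{GGMV} and \cite{LiuWu}, and
Lemma~\ref{lem:main}(i) below is, apart from its constant, contained in
\cite[Lemma~2.3]{LiuWu}. Closing a path in two consecutive distance levels
through the root is an idea of Bondy and Simonovits~\cite{BondySimonovits}, used
for graphs of large girth by Solymosi and Wong~\cite{SolymosiWong}. Our
contribution is to apply it only to the vertices opposite $v$ on a
$(2k+1)$-cycle. These are reached from $v$ by paths of both parities, so a
forbidden odd cycle bounds their degree sum. The symmetry of being opposite then
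shows that few cycles contain a vertex of large degree.

\medskip
\noindent\textbf{Notation.}
The length of a path is its number of edges. We write $d(x)$ for the degree of $x$
in $G$, and $e(H)$ for the number of edges of a graph $H$. For $S\subseteq V(G)$,
the subgraphs induced by $S$ and by its complement are $G[S]$ and $G-S$.

\section{Preliminary results}

In this section, $l>k\ge1$, and $G$ is a
$(\mathscr C_{2k}\cup\{C_{2l+1}\})$-free graph on $n$ vertices. All distances are
measured in $G$. The union of two different paths with the same ends contains a
cycle, which gives the following standard fact.

\begin{observation}\label{obs:unique}
No two different paths of length at most $k$ in $G$ have the same ends.
\end{observation}

Call two vertices \emph{opposite} if they split some $(2k+1)$-cycle of $G$ into
paths of lengths $k$ and $k+1$. Let $A(v)$ be the set of vertices opposite $v$,
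and let $c(v)$ be the number of $(2k+1)$-cycles through $v$. By
Observation~\ref{obs:unique}, every vertex of $A(v)$ is at distance exactly $k$
from $v$.

\begin{lemma}\label{lem:main}
Every vertex $v$ of $G$ satisfies
\[
\textup{(i)}\quad c(v)\le 2l\,|A(v)|,
\qquad\qquad
\textup{(ii)}\quad \sum_{x\in A(v)}d(x)\le 7ln.
\]
\end{lemma}

\begin{proof}
Write $A:=A(v)$, and let $W$ be the set of vertices outside $A$ whose distance
from $v$ is at least $k$. Let $H_1:=G[A]$, and let $H_2$ be the bipartite graph
formed by the edges of $G$ between $A$ and $W$. We claim that
\begin{equation}\label{eq:sparse}
e(H_i)\le 2l\,|V(H_i)|\qquad(i=1,2).
\end{equation}

Suppose that this fails for $H_i$. Repeatedly deleting vertices of degree at most
$2l$ then leaves a nonempty subgraph $H\subseteq H_i$ of minimum degree greater
than $2l$. Every edge of $H$ meets $A$, so we may choose $x\in A\cap V(H)$. As $x$
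is opposite $v$, there is a path of length $k+1$ from $v$ to $x$ in $G$. Extend it
beyond $x$ by $2(l-k)-1$ edges of $H$, moving to an unused vertex each time. This
is possible because the path never has more than $2l$ vertices. We obtain a path
$Q$ of length $2l-k$ from $v$ to some $w\in V(H)$.

All neighbors of $w$ in $H$ lie in $A$. This is clear if $i=1$. If $i=2$, we took
an odd number of steps in $H_2$ starting in $A$, so $w\in W$.

For each neighbor $z$ of $w$ in $H$, let $R_z$ consist of the edge $wz$ followed
by the shortest path from $z$ to $v$. Since $z$ is at distance $k$ from $v$ and
$w$ is at distance at least $k$, this is a path of length $k+1$. The paths $R_z$
are internally disjoint, as an internal vertex of two of them would be joined to
$w$ by two different paths of length at most $k$. There are more than $2l$ of
them, so some $R_z$ avoids all $2l-k-1$ internal vertices of $Q$. Then $Q\cup R_z$
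is a cycle of length $(2l-k)+(k+1)=2l+1$. This contradiction proves
\eqref{eq:sparse}.

A $(2k+1)$-cycle through $v$ consists of an edge of $H_1$ and two paths of length
$k$ from $v$ to the ends of that edge. By Observation~\ref{obs:unique}, the edge
determines the cycle. Hence $c(v)\le e(H_1)\le 2l|A|$, which is (i). By the same
observation, each vertex of $A$ has just one neighbor at distance less than $k$
from $v$, and its other neighbors lie in $A\cup W$. Hence
\[
\sum_{x\in A}d(x)=|A|+2e(H_1)+e(H_2)\le n+4ln+2ln\le 7ln,
\]
which is (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Take a $(\mathscr C_{2k}\cup\{C_{2l+1}\})$-free graph $G$ on $n$ vertices. Put
$D:=n^{1/(k+1)}$, and let $B$ be the set of vertices of degree greater than $D$.

We have $x\in A(v)$ if and only if $v\in A(x)$. Using this between the two parts
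of Lemma~\ref{lem:main}, we find that the number of $(2k+1)$-cycles meeting $B$ is
at most
\[
\sum_{x\in B}c(x)
\le\frac{2l}{D}\sum_{x\in V(G)}d(x)\,|A(x)|
=\frac{2l}{D}\sum_{v\in V(G)}\sum_{x\in A(v)}d(x)
\le\frac{14\,l^2n^2}{D}.
\]

The other $(2k+1)$-cycles lie in $G-B$. This graph has maximum degree at most $D$,
so each of its vertices is opposite at most $D^k$ vertices within it. By
Lemma~\ref{lem:main}(i) applied to $G-B$, it contains at most $2lnD^k$ cycles of
length $2k+1$. Since $l\ge2$, we conclude that
\[
N(C_{2k+1},G)\le\frac{14\,l^2n^2}{D}+2lnD^k
=(14\,l^2+2l)\,n^{2-\frac1{k+1}}
\le 15\,l^2\,n^{2-\frac1{k+1}}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} shows that Conjecture~\ref{conj:GGMV} holds with
$\varepsilon=1/(k+1)$, matching the even case \eqref{eq:even}. The same proof also
recovers \eqref{eq:even}: in Lemma~\ref{lem:main}, begin $Q$ with the path of
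length $k$ from $v$ to $x$ instead of the path of length $k+1$, and the resulting
cycle has length $2l$.

For $(k,l)=(1,2)$, the exponent $3/2$ is best possible by~\cite{BollobasGyori}.
For $k=1$ and $l\ge3$, the bound obtained from~\cite{GyoriLi} is stronger than
ours. We do not know whether the exponent $2-1/(k+1)$ is sharp for any pair
$l>k\ge2$.

\end{document}
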